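\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sD}{{\mathcal D}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\DK}{{\rm DK}}
\newcommand{\DM}{{\rm DM}_{\rm per}}
\newcommand{\KGL}{{\rm KGL}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Mod}{{\rm Mod}}
\newcommand{\Map}{{\rm Map}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\iHom}{\underline{\rm Hom}}
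\newcommand{\End}{{\rm End}}
\newcommand{\Kos}{{\rm Kos}}
\newcommand{\pt}{{\rm pt}}
\newcommand{\inv}{{\rm inv}}
\newcommand{\infl}{{\rm inf}}
\newcommand{\ov}{\overline}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Atiyah-Segal theorem for motivic sheaves]
{Atiyah-Segal theorem for motivic sheaves on Artin stacks and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an Atiyah-Segal theorem for the category of $K$-motives, with its
six operations, on quotient Artin stacks over $\C$. It identifies each
formal fiber of this category over the representation ring with a category
of periodic Borel-equivariant motives on a fixed locus. For a Deligne-Mumford
stack, the whole category of $K$-motives with complex coefficients is
equivalent to the category of periodic motives on the rigidified inertia
stack. As applications, we obtain a Riemann-Roch isomorphism for the
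completed higher $K$-theory of quotient Artin stacks, exceptional functors
for non-representable maps of Deligne-Mumford stacks, and a descent
criterion for uncompleted equivariant $K$-theory.
\end{abstract}
\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:Intro}
The Riemann-Roch theorem for schemes has two forms. The classical one
identifies the rational $K$-groups of a scheme with its higher Chow groups.
The second one, due to Riou \cite{Riou} and Cisinski-D{\'e}glise \cite{CD},
is a statement about sheaves. It identifies the rational modules over the
motivic spectrum $\KGL$ with the rational motives which are periodic for the
twist $(1)[2]$. This form contains the comparison theorems for cohomology,
homology, compact supports, bivariant groups and convolution algebras,
because all of these are expressed through the six operations.

For a stack, Chow groups see only a part of $K$-theory, and the rest is
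carried by the inertia stack. Krishna and Sreedhar \cite{KS} proved the
classical form of the theorem in this setting. They constructed a covariant
isomorphism $G_i(\sX)_{\C} \simeq \CH_*(I_{\sX}, i)_{\C}$ for a separated
quotient Deligne-Mumford stack with quasi-projective coarse space. They
asked whether this isomorphism, or the Atiyah-Segal isomorphism on which it
rests, has an analogue for quotient Artin stacks.

The aim of this paper is to give such an analogue in the second, stronger
form. Both sheaf theories which enter it are available. On one side are the
modules over $\KGL$ in the equivariant motivic homotopy category of Hoyois
\cite{Ho1}, \cite{Ho2}. They compute the $K$-theory of a stack and are known
in geometric representation theory as $K$-motives \cite{Eb}. On the other
side are the motives defined by descent from schemes. They compute the
equivariant Chow groups of Edidin and Graham \cite{EG1}.

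There are three difficulties in comparing them. First, an Artin stack has in
general a continuum of twisted sectors, so its $K$-theory is not their direct
sum. Second, the twisting operator used in \cite{EG2} and \cite{KS}
multiplies $K$-theory classes by complex numbers. It is not induced by a map
of stacks or by a functor on coherent sheaves, so it does not act on
$K$-motives in an evident way. Third, the obvious guess is false. The
$K$-motives with complex coefficients on $B\mu_2$ form three copies of the
category attached to a point, while the periodic motives on its inertia
stack form four. The $K$-groups do not detect the extra copy.

\subsection{Main results}\label{sec:MR}
Let a linear algebraic group $G$ over $\C$ act linearly on a
quasi-projective scheme $X$, which may be singular. Let $\sX = [X/G]$. We
write $\DK(\sX)$ for the $\infty$-category of $K$-motives on $\sX$ and
$\DM(\sX)$ for that of periodic Borel-equivariant motives. In this
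introduction, all coefficients are complex.

Let $g \in G$ be semi-simple, with centralizer $Z_g$ and fixed locus $X^g$.
It defines a maximal ideal $\fm_g$ of the representation ring $R(G)$. The
{\sl formal fiber} $\DK(\sX)_g$ is the category of $\fm_g$-torsion objects,
or equivalently of $\fm_g$-complete objects. It comes with a projection
$\Gamma_g: \DK(\sX) \to \DK(\sX)_g$. Let $D_g$ be the Zariski closure of the
group generated by $g$. Its elements act on every motive on $[X^g/Z_g]$. We
call a motive {\sl invariant} if the elements of finite order act trivially.
The invariant motives form a direct factor $\DM([X^g/Z_g])^{\inv}$.

\begin{thm}\label{thm:Main}
There is a colimit preserving symmetric monoidal functor
$\vartheta_g: \DK([X/G]) \to \DM([X^g/Z_g])$ with the following properties.
\begin{enumerate}
\item
It factors through $\Gamma_g$ and induces an equivalence
\[
\DK([X/G])_g \xrightarrow{\simeq} \DM([X^g/Z_g])^{\inv}.
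\]
\item
It commutes with internal Homs. For a $G$-equivariant map $f$, it takes
$f^*, f_*, f_!$ and $f^!$ to the same operations for the induced map of
fixed loci.
\item
It commutes with pull-back along the maps $[X/G] \to [Y/H]$ given by an
arbitrary homomorphism $G \to H$ and an equivariant map $X \to Y$.
\end{enumerate}
\end{thm}

We also show that $\vartheta_g$ commutes with direct images along maps with
finite relative stabilizers (Theorem~\ref{thm:Nonrep}). If the coefficient
field is allowed to grow, then the functors $\vartheta_g$ together detect
isomorphisms in the uncompleted category
(Proposition~\ref{prop:Conservative}).

When the stabilizers are finite, there is no need to complete. In this case,
$I_{\sX} = \amalg_g [X^g/Z_g]$, where $g$ runs over finitely many conjugacy
classes. We let $\ov{I}_{\sX} = \amalg_g [X^g/(Z_g/\langle g \rangle)]$ be
the rigidified inertia stack, familiar from Gromov-Witten theory \cite{AGV}.

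\begin{thm}\label{thm:DM}
If $\sX = [X/G]$ is Deligne-Mumford, there are symmetric monoidal
equivalences
\[
\DK(\sX) \xrightarrow{\simeq} \DM(I_{\sX})^{\inv}
\xleftarrow{\simeq} \DM(\ov{I}_{\sX}).
\]
The first is independent of the presentation and commutes with $f^*$ and
$f_*$ for every morphism $f$ of such stacks. The adjoint functors $f_!$ and
$f^!$ on $\DK$ extend to all these morphisms, representable or not. They
satisfy base change and the projection formula, with $f_! \simeq f_*$ if $f$
is proper and $f^! \simeq f^*$ if $f$ is smooth.
\end{thm}

Passing to mapping spectra gives a Riemann-Roch theorem for Artin stacks. We
write $(-)^{\wedge}_g$ for the derived $\fm_g$-adic completion.

\begin{thm}\label{thm:RR}
For every semi-simple $g \in G$ and every $i \ge 0$, there is an isomorphism
\[
\pi_i\big(G([X/G])^{\wedge}_g\big) \xrightarrow{\simeq}
\prod_{j \in \Z} \CH^{Z_g}_j(X^g, i),
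\]
which is covariant for proper $G$-equivariant maps. If $f: V \to X$ is such
a map and $V$ is smooth, then $\vartheta_g$ identifies the completed
convolution algebra $G([(V \times_X V)/G])^{\wedge}_g$ with the
corresponding algebra for $V^g \to X^g$ in $\DM([X^g/Z_g])$, as an
$E_1$-algebra.
\end{thm}

The next application concerns $K$-theory without any completion.

\begin{thm}\label{thm:Descent}
Let $f: V \to X$ be $G$-equivariant, with \v{C}ech nerve $V_{\bullet}$. Then
$f^*$ is conservative on $K$-motives if and only if $V^g \to X^g$ is
surjective for every semi-simple $g \in G$. In this case, we have
\[
\begin{array}{ll}
\colim_n G([V_n/G]) \xrightarrow{\simeq} G([X/G]) &
\mbox{if $f$ is proper,} \\[1mm]
KH([X/G]) \xrightarrow{\simeq} \lim_n KH([V_n/G]) &
\mbox{if $f$ is smooth.}
\end{array}
\]
\end{thm}

We should say what is not proven here. For an Artin stack, we determine the
formal fibers of $\DK(\sX)$, but not the data which glue them together. We
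use coefficients of characteristic zero, so the other question of \cite{KS},
about an integral spectral sequence, is not addressed. For finite
stabilizers, Theorem~\ref{thm:RR} gives an isomorphism
$G_i(\sX) \simeq \CH_*(I_{\sX},i)$. We do not compare it with that of
\cite{KS}, and we do not treat the push-forward of coherent sheaves along
non-representable maps.

We now compare our results with earlier work. The decomposition of the
$K$-groups of a Deligne-Mumford stack over its inertia is due to Vistoli
\cite{Vi}, To{\"e}n \cite{To}, Edidin-Graham \cite{EG2} and Krishna-Sreedhar
\cite{KS}. Tabuada and Van den Bergh \cite{TV1} proved it for additive
invariants of global orbifolds. For Artin stacks, the closest result is the
completion theorem of Edidin and Graham \cite{EG3}, which describes the
classical completion of $G_0([X/G])$ at $\fm_g$ by Chow groups of $X^g$. Our
passage to the centralizer follows their method and the concentration
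theorem of Thomason \cite{Th2}. The completion of higher $K$-theory at
$g = 1$, modeled on \cite{AS}, has been studied in \cite{Kr}, \cite{CJ},
\cite{TV2} and \cite{EKS}. The isomorphism of groups in
Theorem~\ref{thm:RR} is close to what these works give when combined.
For convolution algebras in degree zero, see \cite[\S~5.11]{CG}.

The comparison of $K$-motives with Borel-equivariant motives, which is the
case $g = 1$, is discussed by Eberhardt \cite[\S~2]{Eb}. In topology, the
splitting of rational equivariant spectra \cite[Appendix~A]{GM} and the
character theory of tempered local systems \cite{Ell} are analogues of
Theorem~\ref{thm:DM}. The new ingredients here are the twisting functor on
$K$-motives and the determination of its image. As far as we know, the
resulting equivalences of categories for $g \neq 1$, and
Theorem~\ref{thm:DM}, have not appeared before.

\subsection{Outline of the proofs}\label{sec:Outline}
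We reduce to the case $G = GL_n$ and set $\sY = [X^g/Z_g]$. Let
$\DK(\sY)^{\infl}$ be the subcategory generated by the $K$-motives which are
inflated from $[X^g/(Z_g/D_g)]$. The equivalence of Theorem~\ref{thm:Main}
is a composite
\[
\DK([X/G])_g \simeq \DK(\sY)_g = \DK(\sY)^{\infl}_g \simeq
\DK(\sY)^{\infl}_1 \simeq \DM(\sY)^{\inv}.
\]

After the preliminaries of \S~\ref{sec:Prelim}, we prove the first
equivalence in \S~\ref{sec:Loc}, where we also identify the formal fiber at
the identity. The other three steps occupy \S~\ref{sec:Twist}. The main
point is that $\DK(\sY)^{\infl}$ is the category of modules over a
commutative algebra graded by the characters of $D_g$. The twisting operator
is an automorphism of this algebra, and hence acts on its modules. This
subcategory contains the whole formal fiber at $g$, but in general only a
part of the formal fiber at $1$. This explains the invariance condition.

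In \S~\ref{sec:AS}, we give a construction of $\vartheta_g$ which is visibly
compatible with all pull-backs. Its compatibility with the other operations
then follows by adjunction. The applications are proven in \S~\ref{sec:App}.

\section{Motivic sheaves on quotient stacks}\label{sec:Prelim}
We fix our conventions in this section and recall the properties of the two
sheaf theories that we shall use.

\subsection{Assumptions and Notations}\label{sec:Notn}
A scheme will mean a quasi-projective scheme over $\C$, and $\pt$ will
denote ${\rm Spec}(\C)$. A $G$-scheme is a scheme with an action of a linear
algebraic group $G$ which admits a $G$-linearized ample line bundle. A stack
will mean the quotient $[X/G]$ of a $G$-scheme.

We call $G$ {\sl standard} if it is a finite product of general linear
groups. Its diagonal torus is then denoted by $T$. An embedding
$G \subset GL_n$ gives $[X/G] = [(GL_n \times^G X)/GL_n]$, so every stack
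has a presentation with a standard group. Any morphism
$[X_1/G_1] \to \sY = [Y/H]$ is induced by the projection
$G_1 \times H \to H$ and the equivariant map $X_1 \times_{\sY} Y \to Y$.
Here, $X_1 \times_{\sY} Y$ is a $(G_1 \times H)$-scheme because it is affine
over $X_1 \times Y$.

Coefficients are taken in an algebraically closed field $F \supset \C$. In
particular, $R(G)$ and all $K$-theory spectra are tensored with $F$. Fields
other than $\C$ are needed only for Proposition~\ref{prop:Conservative}.

\begin{defn}\label{defn:Element}
A {\sl semi-simple element} of $G$ is a diagonalizable closed subgroup
$D \subset G$, with character group $\Lambda$, together with a point
$g \in D(F)$ such that evaluation at $g$ is an injection
$\Lambda \to F^{\times}$. We write $D_g = D$ and $X^g = X^D$, and let $Z_g$
be the centralizer of $D$. We let $\fm_g \subset R(G)$ be the ideal of
virtual representations whose character vanishes at $g$.
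\end{defn}

For $F = \C$, this is the usual notion. If $G$ is standard, every
semi-simple element is conjugate to a point of $T(F)$, and $g \mapsto \fm_g$
is a bijection from the conjugacy classes onto the maximal ideals of $R(G)$.
This bijection holds for every $G$ if $F = \C$, and $R(G)$ is finite over
$R(GL_n)$ whenever $G \subset GL_n$ (see \cite[\S~2]{EG2}).

\subsection{$K$-motives}\label{sec:DK}
Let $\DK(\sX)$ be the $\infty$-category of modules over
$\KGL_{\sX} \otimes F$ in the stable motivic homotopy category of $\sX$. We
write $\Map$ for mapping spectra and $\Hom_*$ for their homotopy groups. The
following facts are contained in \cite[Theorem~1.1, \S~6]{Ho1} and in the
main theorems of \cite{Ho2}. See also \cite[\S~2]{Eb}.

\begin{enumerate}
\item[(K1)]
$\DK$ is a contravariant functor, for all morphisms of stacks, with values
in presentably symmetric monoidal stable $\infty$-categories. We have
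$\End(\one_{\sX}) = KH(\sX)$. This equals $K(\sX)$ if $\sX$ is smooth.
\item[(K2)]
The six operations exist for the morphisms induced by $G$-equivariant maps.
They satisfy base change, the projection formula and gluing. Pull-back to a
torsor under a vector bundle is fully faithful. Thom twists are trivial, so
that $h_! \simeq h_{\sharp}$ for smooth $h$, where $h_{\sharp}$ is the left
adjoint of $h^*$.
\item[(K3)]
The objects $M(W) = h_{\sharp}\one$, for smooth $G$-equivariant maps
$h: W \to X$, are compact generators of $\DK([X/G])$. Pull-back along any
morphism of stacks commutes with $h_{\sharp}$.
\item[(K4)]
If $a: [X/G] \to BG$ is the projection, then $\Map(\one, a^!\one)$ is the
$K$-theory $G([X/G])$ of coherent sheaves.
\end{enumerate}

The covariance of $G$-theory for a proper equivariant map $f$ will be
understood through (K4) and the counit $f_*f^! \to {\rm id}$.

\begin{lem}\label{lem:Generators}
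Let $h: V \to X$ run over the $G$-equivariant maps.
\begin{enumerate}
\item
Pull-back along any morphism $u: \sX' \to [X/G]$ commutes with $h_!$.
\item
The objects $h_!\one$ are compact. Those with $h$ projective generate
$\DK([X/G])$.
\end{enumerate}
\end{lem}
\begin{proof}
The functor $u^*$ commutes with extension by zero from an open substack by
(K3). By gluing, it commutes with direct image from a closed substack. For a
smooth projective $h$, the isomorphism between $h_*$ and the Thom twist of
$h_{\sharp}$ is built from smooth base change and direct image along the
diagonal \cite[\S\S~5--6]{Ho1}. Hence $u^*$ commutes with $h_*$ as well.
Every $h$ is a composite of maps of these three kinds, which proves (1).

For (2), write $V$ as a locally closed subscheme of an equivariant
projective bundle $P \to X$, with closure $\ov{V}$. Then $h_!\one$ is the
fiber of the map between the direct images of the units of $\ov{V}$ and
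$\ov{V} \setminus V$. These are compact on $P$ by gluing, and hence on $X$
by (K2). The same fiber sequence for smooth $h$ proves the generation.
\end{proof}

\subsection{Borel-equivariant motives}\label{sec:Borel}
For a scheme $S$, the Chern character identifies $\KGL_S \otimes F$ with the
algebra $\oplus_{j \in \Z} F(j)[2j]$ in the category of Beilinson motives.
These satisfy {\'e}tale descent (see \cite[Corollary~14.2.17,
\S~14.3]{CD}). For a stack $\sY$, we let
\[
\DM(\sY) = \lim_{S \to \sY} \DK(S),
\]
where $S$ runs over the schemes. Let $B: \DK(\sY) \to \DM(\sY)$ be the
restriction functor. By descent, the limit can be computed on the \v{C}ech
nerve of a smooth atlas. In particular, restriction to an atlas is
conservative.

The categories $\DM$ have the six operations for all morphisms, with base
change and the projection formula. We have $f_! \simeq f_*$ for proper $f$
and, by periodicity, $f^! \simeq f^*$ for smooth $f$ (see \cite{LZ} and
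\cite[Appendix~A]{Kh}).

Let $D$ be a central subgroup of a group $Z$ which acts trivially on a
$Z$-scheme $X$. Set $\sY = [X/Z]$. Every $d \in D(\C)$ is an automorphism of
${\rm id}_{\sY}$. It therefore gives a monoidal automorphism $\sigma_d$ of
the identity functor of $\DM(\sY)$. If $d$ has finite order, then $\DM(\sY)$
is the product of the eigencategories of $\sigma_d$. We let
$\DM(\sY)^{\inv}$ be the full subcategory on which $\sigma_d = {\rm id}$ for
all $d$ of finite order. It is closed under colimits and tensor products.

\subsection{Formal fibers}\label{sec:Fibers}
Let $\sD$ be a compactly generated, presentably symmetric monoidal stable
$\infty$-category. Let $R \to \pi_0\End(\one)$ be a homomorphism from a
Noetherian ring. For an ideal $J = (x_1, \ldots, x_r)$ of $R$, set
\[
\Kos(J) = \bigotimes_i {\rm cone}(x_i), \qquad
\Gamma_J M = M \otimes \bigotimes_i {\rm fib}(\one \to \one[x_i^{-1}]).
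\]
We use the following standard facts (see, for example, \cite{BIK}).

The functor $\Gamma_J$ is right adjoint to the inclusion of the subcategory
$\sD_J$ of $J$-torsion objects. These are the objects $M$ for which every
element of $\Hom_*(N,M)$, with $N$ compact, is killed by a power of $J$. The
category $\sD_J$ is generated by the compact objects $N \otimes \Kos(J)$. It
is symmetric monoidal with unit $\Gamma_J\one$. We have $\Gamma_JM = 0$ if
and only if $M \otimes \Kos(J) = 0$, and
\begin{equation}\label{eqn:Completion}
\Map(\Gamma_JM, \Gamma_JN) \simeq \Map(M,N)^{\wedge}_J.
\end{equation}
If $V(J)$ is a finite set of maximal ideals, then $\sD_J$ is the product of
the $\sD_{\fm}$ with $\fm \in V(J)$. We abbreviate $\Gamma_{\fm_g}$ and
$\sD_{\fm_g}$ to $\Gamma_g$ and $\sD_g$.

We write $M_{(g)}$ for the ordinary localization of $M$ at $\fm_g$, and call
$M$ {\sl $g$-local} if $M \simeq M_{(g)}$. The objects of $\sD_g$ are
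$g$-local. Both $M_{(g)}$ and $\Gamma_gM$ lie in the localizing subcategory
generated by $M$.

\begin{lem}\label{lem:Adjoint}
Let $L: \sD \to \sD'$ be a functor with right adjoint $L^R$. Assume that it
restricts to $L_0: \sD_J \to \sD'_{J'}$, with right adjoint $L_0^R$. Then
$\Gamma_J \circ L^R \simeq L_0^R \circ \Gamma_{J'}$.
\end{lem}
\begin{proof}
Both sides are right adjoint to the functor $\sD_J \to \sD'$.
\end{proof}

\section{Localization for $K$-motives}\label{sec:Loc}
Our goal here is to move the formal fiber at $g$ to the stack $[X^g/Z_g]$,
and to compute the formal fiber at the identity.

\subsection{Concentration on the fixed locus}\label{sec:Conc}
Let $Z$ be a reductive group. Let $g$ be a semi-simple element such that
$D = D_g$ is central in $Z$.

\begin{lem}\label{lem:Concentration}
Let $X$ be a $Z$-scheme.
\begin{enumerate}
\item
If $X^g = \emptyset$, then some $s \in R(Z) \setminus \fm_g$ vanishes in
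$KH_0([X/Z])$.
\item
The restriction $\DK([X/Z])_g \to \DK([X^g/Z])_g$ is an equivalence.
\item
If $h: V \to X$ is equivariant, then
$(h_!\one)_{(g)} \simeq ((h|_{V^g})_!\one)_{(g)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose an equivariant immersion of $X$ into the space $\P(E)$ of lines in a
representation $E$. Its weight spaces $E_{\lambda}$ for $D$ are
representations of $Z$. If $X^g = \emptyset$, then $X$ lies in
$U = \P(E) \setminus \amalg_{\lambda} \P(E_{\lambda})$. Let $y = [\sO(-1)]$
and set
\[
P_{\lambda} = \sum_i (-1)^i [\wedge^i E_{\lambda}^{\vee}]\, y^i, \qquad
Q_{\lambda} = \prod_{\lambda' \neq \lambda} P_{\lambda'}.
\]
The subscheme $\P(E_{\lambda})$ is the zero locus of a section of
$\sO(1) \otimes E/E_{\lambda}$. The Koszul complex of this section shows
that $Q_{\lambda}$ vanishes on $U$. Modulo $\fm_g$, we have
$P_{\lambda} = (1 - \lambda(g)^{-1}y)^{\dim E_{\lambda}}$. These polynomials
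are pairwise coprime since the numbers $\lambda(g)$ are distinct. Thus the
$Q_{\lambda}$ generate the unit ideal modulo $\fm_g$. The ring
$K_0([\P(E)/Z])$ is finite over $R(Z)$ by the projective bundle theorem
\cite{Th1}. By Nakayama's lemma, its quotient by the $Q_{\lambda}$ is killed
by some $s \notin \fm_g$. This proves (1).

By (1), there is no non-zero $g$-local object on a $Z$-scheme without fixed
points. We get (2) and (3) by applying this to $X \setminus X^g$ and
$V \setminus V^g$ and using gluing.
\end{proof}

\subsection{Passing to the centralizer}\label{sec:Centralizer}
In this subsection, $G$ is standard. For $g \in T(F)$, the centralizer $Z_g$
is a Levi subgroup of $G$ and is itself standard.

\begin{lem}\label{lem:Flag}
Let $Z \supset T$ be a Levi subgroup and let $q: [X/Z] \to [X/G]$ be the
projection. For $M, N \in \DK([X/G])$, we have
\[
\Hom_*(N,M) \otimes_{R(G)} R(Z) \xrightarrow{\simeq} \Hom_*(q^*N, q^*M).
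\]
In particular, $q^*$ is conservative.
\end{lem}
\begin{proof}
The ring $R(Z)$ is finite and free over $R(G)$. A basis, with $r$ elements,
gives a map $M^{\oplus r} \to q_*q^*M$, and we have to show that it is an
isomorphism. Let $P$ be a parabolic subgroup with Levi factor $Z$. The map
$G/Z \to G/P$ is an iterated torsor under equivariant vector bundles, so we
can replace $q$ by the projection $X \times G/P \to X$. The projection
formula and proper base change reduce us to $X = \pt$ and $M = \one$.

By (K3), it remains to see that
$K_*([W/G]) \otimes_{R(G)} R(Z) \simeq K_*([W/Z])$ for smooth $W$. For
$Z = T$, this follows from homotopy invariance and the projective bundle
theorem. The general case follows by applying this to both $G$ and $Z$,
because $R(T)$ is faithfully flat over $R(Z)$.
\end{proof}

\begin{cor}\label{cor:Support}
If $X^g = \emptyset$, then some $s \in R(G) \setminus \fm_g$ vanishes in
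$KH_0([X/G])$.
\end{cor}
\begin{proof}
The maximal ideals of $R(T)$ over $\fm_g$ are given by the conjugates of $g$
in $T$. By Lemma~\ref{lem:Concentration}, $KH_0([X/T])$ vanishes at each of
them, and hence at $\fm_g$. It contains $KH_0([X/G])$ by
Lemma~\ref{lem:Flag}.
\end{proof}

\begin{prop}\label{prop:Centralizer}
Pull-back followed by $\Gamma_g$ is an equivalence
\[
\DK([X/G])_g \xrightarrow{\simeq} \DK([X^g/Z_g])_g.
\]
\end{prop}
\begin{proof}
Write $Z = Z_g$. By Lemma~\ref{lem:Concentration}(2), it suffices to treat
the functor $\Gamma_gq^*: \DK([X/G])_g \to \DK([X/Z])_g$.

Let $M$ and $N$ be $\fm_g$-torsion with $N$ compact. The objects $q^*M$ and
$q^*N$ split according to the finitely many maximal ideals of $R(Z)$ over
$\fm_g$. So $\Hom_*(\Gamma_gq^*N, \Gamma_gq^*M)$ is the component at $g$ of
$\Hom_*(N,M) \otimes_{R(G)} R(Z)$. The stabilizer of $g$ in the Weyl group of
$G$ is the Weyl group of $Z$. Hence $R(G) \to R(Z)$ induces an isomorphism
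of the complete local rings at $g$, and this component is $\Hom_*(N,M)$.
Since such objects $N$ generate, the functor is fully faithful.

Its image is therefore a localizing subcategory. By
Lemmas~\ref{lem:Generators} and~\ref{lem:Concentration}(3), the target is
generated by the objects $\Gamma_gh_!\one$, where $h: V \to X$ is
$Z$-equivariant and $V = V^g$. Let $h': V' = G \times^Z V \to X$ be the
induced $G$-equivariant map. The same lemmas give
\[
\Gamma_gq^*h'_!\one \simeq \Gamma_g(h'|_{(V')^g})_!\one.
\]
The identity coset is an isolated point of $(G/Z)^g$, since $D_g$ has no
non-zero invariants in ${\rm Lie}(G)/{\rm Lie}(Z)$. Hence $V$ is open and
closed in $(V')^g$. It follows that $\Gamma_gh_!\one$ is a direct summand of
the image of $\Gamma_gh'_!\one$.
\end{proof}

\subsection{The formal fiber at the identity}\label{sec:Identity}
The following is the sheaf theoretic form of the completion theorem.

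\begin{prop}\label{prop:Identity}
Let $H$ be reductive and let $\sY = [X/H]$. Then $B$ restricts to an
equivalence $\DK(\sY)_1 \xrightarrow{\simeq} \DM(\sY)$.
\end{prop}
\begin{proof}
Let $\pi: X \to \sY$ be the atlas. We first show that $\pi^*$ is
conservative on $\DK(\sY)_1$. So let $M$ be $\fm_1$-torsion with
$\pi^*M = 0$.

Suppose $H$ is a torus, with basic characters $t_1, \ldots, t_n$. Gluing for
$\mathbb{G}_m \subset \mathbb{A}^1$ and the Thom isomorphism show that
$\pi_{\sharp}\one$ is a shift of $\bigotimes_i {\rm cone}(1 - t_i)$. We have
$M \otimes \pi_{\sharp}\one \simeq \pi_{\sharp}\pi^*M = 0$, and hence
$M = \Gamma_1M = 0$. If $H = GL_n$, then the restriction of $M$ to $[X/T]$
is torsion for the augmentation ideal of $T$, since this is the only maximal
ideal over $\fm_1$. So $M = 0$ by Lemma~\ref{lem:Flag}. In general, embed
$H$ in $GL_n$ and let $X' = GL_n \times^H X$. The restriction of $M$ to the
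scheme $X'$ vanishes on the smooth cover $GL_n \times X$. Hence it vanishes,
and the case of $GL_n$ applies.

The ideal $\fm_1$ acts by zero on $\DK(X)$, so $\pi_{\sharp}$ takes values
in $\DK(\sY)_1$. Consider the augmented cosimplicial $\infty$-category
$\DK(\sY)_1 \to \DK(H^{\bullet} \times X)$. Its augmentation is conservative
and preserves colimits. Its squares formed with the zeroth coface maps are
left adjointable by smooth base change. By \cite[Corollary~4.7.5.3]{HA},
these conditions imply that it is a limit diagram.
\end{proof}

\section{Twisting of $K$-motives}\label{sec:Twist}
Throughout this section, $Z$ is reductive and $g$ is a semi-simple element
such that $D = D_g$ is central. We let $\Lambda$ be the character group of
$D$ and set $\ov{Z} = Z/D$. Let $X$ be a $Z$-scheme on which $D$ acts
trivially. With the notation of Lemma~\ref{lem:Concentration}, it lies in
$\amalg_{\lambda}\P(E_{\lambda})$, whose anticanonical bundle is
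$\ov{Z}$-linearized. So $X$ is a $\ov{Z}$-scheme, and we have the gerbe
\[
p: \sY = [X/Z] \to \ov{\sY} = [X/\ov{Z}].
\]

\subsection{Inflated $K$-motives}\label{sec:Inflated}
Let $\DK(\sY)^{\infl}$ be the localizing subcategory generated by the image
of $p^*$. Let $A_X = p_*\one$, which is a commutative algebra in
$\DK(\ov{\sY})$.

\begin{prop}\label{prop:Gerbe}
With the above notations, the following hold.
\begin{enumerate}
\item
$A_X$ is the pull-back of $A_{\pt}$.
\item
$p^*$ induces an equivalence
$\Mod_{A_X}(\DK(\ov{\sY})) \xrightarrow{\simeq} \DK(\sY)^{\infl}$.
\item
Every $g$-local object of $\DK(\sY)$ lies in $\DK(\sY)^{\infl}$.
\end{enumerate}
\end{prop}
\begin{proof}
For a $\ov{Z}$-scheme $W$ with structure map $a$, base change gives a
natural map
\begin{equation}\label{eqn:cdh}
\Map(\one, a^*A_{\pt}) \to \Map(\one, A_W) = KH([W/Z]).
\end{equation}
It is an equivalence for smooth $W$ by (K3). By gluing and proper base
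change, both sides are insensitive to nilpotents and take equivariant
abstract blow-up squares to Cartesian squares. Equivariant resolution of
singularities and induction on the dimension show that \eqref{eqn:cdh} is an
equivalence for all $W$. Letting $W$ run over the smooth $X$-schemes, we
get (1).

The functor $p_*$ preserves colimits, because $p^*$ takes the generators of
(K3) to compact objects. We claim that $M \otimes A_X \to p_*p^*M$ is an
isomorphism for every $M$. By Lemma~\ref{lem:Generators}(2), we can take
$M = h_*\one$ with $h: V \to X$ projective. The source is then $h_*h^*A_X$
by the projection formula. The target is $h_*A_V$ by
Lemma~\ref{lem:Generators}(1). So the claim follows from (1). It says that
the unit of the adjunction between $A_X$-modules and $\DK(\sY)$ is an
isomorphism on free modules. It is then an isomorphism on all modules, which
proves (2).

The $g$-local objects are generated by the objects $(h_!\one)_{(g)}$ for
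$Z$-equivariant maps $h: V \to X$. By Lemma~\ref{lem:Concentration}(3), we
can assume that $D$ acts trivially on $V$. Then $h_!\one$ is in the image of
$p^*$ by Lemma~\ref{lem:Generators}(1). This proves (3).
\end{proof}

The characters of $D$ define a symmetric monoidal functor from the discrete
group $\Lambda$ to the line bundles on $BD$. This gives a map of
$E_{\infty}$-rings $F[\Lambda] \to K(BD)$. For every stack $\sS$, we thus
have a symmetric monoidal functor
\begin{equation}\label{eqn:Kunneth}
\kappa_{\sS}: \Mod_{F[\Lambda]}(\DK(\sS)) \to \DK(BD \times \sS),
\end{equation}
which is natural in $\sS$ and in $D$.

\begin{cor}\label{cor:Kunneth}
The functor $\kappa_{\sS}$ is fully faithful, and its image is generated by
the pull-backs from $\sS$. If $\sS$ is a scheme, then $\kappa_{\sS}$ is an
equivalence between the subcategories of $g$-local objects.
\end{cor}
\begin{proof}
Write $\sS = [X/H]$ with $H$ standard, and with $H$ trivial if $\sS$ is a
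scheme. We apply Proposition~\ref{prop:Gerbe} to $Z = D \times H$. The map
$\one \otimes F[\Lambda] \to A_{\pt}$ is an isomorphism, because
$K(BD \times [W/H]) = \oplus_{\lambda \in \Lambda} K([W/H])$ for smooth $W$.
\end{proof}

\subsection{The twisting functor}\label{sec:Tw-functor}
The multiplication $D \times Z \to Z$ induces a map
$\mu: BD \times \sY \to \sY$ with $p \circ \mu = p \circ {\rm pr}_{\sY}$.
Hence $\mu^*$ takes $\DK(\sY)^{\infl}$ into the image of $\kappa_{\sY}$. For
$M \in \DK(\sY)^{\infl}$, we can therefore define
\begin{equation}\label{eqn:Twist}
T_g(M) = \kappa_{\sY}^{-1}(\mu^*M) \otimes_{F[\Lambda]} F,
\end{equation}
where $F[\Lambda] \to F$ is the evaluation at $g$. The functor $T_g$ is
symmetric monoidal, preserves colimits and commutes with pull-back in $X$.
There is a monoidal isomorphism $T_g \circ p^* \simeq p^*$. In particular,
$T_g$ maps $\DK(\sY)^{\infl}$ to itself.

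\begin{prop}\label{prop:Twist}
The functor $T_g$ is an autoequivalence of $\DK(\sY)^{\infl}$. It restricts
to an equivalence
\[
\DK(\sY)_g \xrightarrow{\simeq}
\DK(\sY)^{\infl}_1 := \DK(\sY)^{\infl} \cap \DK(\sY)_1.
\]
\end{prop}
\begin{proof}
By Proposition~\ref{prop:Gerbe}(2), $T_g$ is a colimit preserving symmetric
monoidal endofunctor of $\Mod_{A_X}(\DK(\ov{\sY}))$ under $\DK(\ov{\sY})$.
Such a functor is the extension of scalars along an algebra map
$t_X: A_X \to A_X$ (see \cite[Corollary~4.8.5.21]{HA}). Since $T_g$ commutes
with pull-back, $t_X$ is the pull-back of $t_{\pt}$. So we only need to show
that $t_{\pt}$ is an isomorphism.

We test this on the generators $M(W)$, where $W$ is a smooth
$\ov{Z}$-scheme. The induced endomorphism of
$\Hom_*(M(W), A_{\pt}) = K_*([W/Z])$ is the effect of $T_g$ on the
endomorphisms of the unit of $[W/Z]$. By \eqref{eqn:Twist}, it is the
composite
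\[
K_*([W/Z]) \xrightarrow{\mu^*} K_*([W/Z]) \otimes_F F[\Lambda]
\xrightarrow{g} K_*([W/Z]).
\]
The category of vector bundles on $[W/Z]$ is the direct sum of the
subcategories on which $D$ acts by a given character $\lambda$. For $E$ in
such a subcategory, we have $\mu^*E = \lambda \boxtimes E$. Hence the above
composite is multiplication by $\lambda(g) \neq 0$ on the corresponding
summand. This proves the first assertion.

The same formula shows that $T_g$ turns the action of a character
$r \in R(Z)$ into the action of the character $z \mapsto r(gz)$. This
automorphism of $R(Z)$ maps $\fm_g$ onto $\fm_1$. So $T_g$ identifies the
$\fm_g$-torsion objects of $\DK(\sY)^{\infl}$ with its $\fm_1$-torsion
objects. The former make up all of $\DK(\sY)_g$ by
Proposition~\ref{prop:Gerbe}(3).
\end{proof}

\subsection{The image of the twisting functor}\label{sec:Image}
We write $D = D^0 \times C$, where $D^0$ is a torus and $C$ is finite.

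\begin{prop}\label{prop:Image}
For $M \in \DK(\sY)_1$, the following are equivalent.
\begin{enumerate}
\item
$M$ lies in $\DK(\sY)^{\infl}$.
\item
$B(M)$ is invariant.
\item
$\sigma_d$ is the identity of $B(M)$ for every $d \in C$.
\end{enumerate}
In particular, $\DM(\sY)^{\inv}$ is a direct factor of $\DM(\sY)$, and $B$
identifies it with $\DK(\sY)^{\infl}_1$.
\end{prop}
\begin{proof}
The automorphisms $\sigma_d$ are trivial on pull-backs from $\ov{\sY}$, and
the invariant objects form a localizing subcategory. So (1) implies (2),
which clearly implies (3).

Let $\sT = \DK(\sY)^{\infl}_1$. The inclusion of $\sT$ in $\DK(\sY)_1$ has a
right adjoint, since $\sT$ is generated by a set of compact objects. If $M$
satisfies (3), so does the cone of the counit at $M$. It thus suffices to
show that an object $M$ which satisfies (3) and is right orthogonal to $\sT$
must vanish.

The group $C$ acts on the atlas $\pi: X \to \sY$, and hence on the functors
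$\pi^*$ and $\pi_{\sharp}$. For $N \in \DK(X)$, the condition (3) gives
\[
\Hom_*(N, \pi^*M) = \Hom_*(N, \pi^*M)^C = \Hom_*((\pi_{\sharp}N)^C, M).
\]
We claim that $(\pi_{\sharp}N)^C$ lies in $\sT$. This will imply
$\pi^*M = 0$, and hence $M = 0$ by Proposition~\ref{prop:Identity}. We
already know that $\pi_{\sharp}N$ is $\fm_1$-torsion.

Let $\rho: BD \times X \to \sY$ be the base change of the atlas
$\ov{\pi}: X \to \ov{\sY}$. Then $\pi$ is the composite of $\rho$ with the
$D$-torsor $X \to BD \times X$. By the projection formula,
\begin{equation}\label{eqn:Image}
(\pi_{\sharp}N)^C \simeq \rho_{\sharp}\big(M(D)^C \boxtimes N\big), \qquad
p^*\ov{\pi}_{\sharp}N \simeq \rho_{\sharp}(\one \boxtimes N).
\end{equation}
Here, $M(D) \in \DK(BD)$ is the motive of the free orbit, on which $C$ acts
by translations. The map $M(D)^C \to M(D/C)$ becomes an isomorphism on
$\pt$, and its source is $\fm_1$-torsion. Proposition~\ref{prop:Identity}
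for $BD$ gives $M(D)^C \simeq \Gamma_1M(D/C)$. Now $D/C$ is a product of
copies of $\mathbb{G}_m$ on which $D$ acts by characters, so $M(D/C)$ is a
shifted Koszul object. Therefore, $M(D)^C$ lies in the localizing
subcategory generated by $\one$. The claim follows from \eqref{eqn:Image}.
\end{proof}

\section{The Atiyah-Segal correspondence}\label{sec:AS}
We now assemble the results of the last two sections to prove
Theorem~\ref{thm:Main}. When $G$ is standard, we prove it for every
coefficient field $F$.

\subsection{The Atiyah-Segal functor}\label{sec:AS-functor}
Let $g$ be a semi-simple element of a linear algebraic group $G$, and let
$D = D_g$. For a scheme $S$, Corollary~\ref{cor:Kunneth} allows us to define
\[
\Phi_g: \DK(BD \times S) \to \DK(S), \qquad
\Phi_g(M) = \kappa_S^{-1}(M_{(g)}) \otimes_{F[\Lambda]} F.
\]
This functor is symmetric monoidal, preserves colimits and is natural in
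$S$. The multiplication $D \times Z_g \to G$ and the inclusion
$X^g \subset X$ define a map $BD \times [X^g/Z_g] \to [X/G]$. For every
scheme $S$ over $[X^g/Z_g]$, it induces a map
${\rm ev}_S: BD \times S \to [X/G]$.

\begin{defn}\label{defn:AS}
The Atiyah-Segal functor $\vartheta_g: \DK([X/G]) \to \DM([X^g/Z_g])$ is
given by the compatible family of functors $\Phi_g \circ {\rm ev}_S^*$.
\end{defn}

\begin{lem}\label{lem:Natural}
The following hold.
\begin{enumerate}
\item
$\vartheta_g \circ \Gamma_g \simeq \vartheta_g$.
\item
Let $f: [X/G] \to [Y/H]$ be given by a homomorphism $\phi: G \to H$ and an
equivariant map. Let $h = \phi(g)$ and let $f_g: [X^g/Z_g] \to [Y^h/Z_h]$ be
the induced map. Then
$\vartheta_g \circ f^* \simeq f_g^* \circ \vartheta_h$.
\item
In the situation of \S~\ref{sec:Twist}, we have
$\vartheta_g \simeq B \circ T_g$ on $\DK(\sY)^{\infl}$.
\end{enumerate}
\end{lem}
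\begin{proof}
For $r \in R(G)$, the restriction of $\vartheta_g(r)$ to the atlas $X^g$ is
the scalar $r(g)$. Hence $\vartheta_g(\one[r^{-1}]) = 0$ for $r \in \fm_g$,
which gives (1).

In (2), we have $D_h = \phi(D_g)$, and the evaluation maps are compatible
with $b: BD_g \times S \to BD_h \times S$. The naturality of
\eqref{eqn:Kunneth} in $D$ gives $\Phi_g \circ b^* \simeq \Phi_h$, naturally
in $S$. This proves (2). In (3), the map ${\rm ev}_S$ is the restriction of
$\mu$. So the assertion follows from the naturality of \eqref{eqn:Kunneth}
for the maps $S \to \sY$.
\end{proof}

\subsection{The equivalence and the six operations}\label{sec:Six}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Part (3) is Lemma~\ref{lem:Natural}(2).

We prove (1) first for a standard group $G$. Let $\sY = [X^g/Z_g]$. By
Lemma~\ref{lem:Natural}, the restriction of $\vartheta_g$ to the formal
fiber is the composite
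\[
\DK([X/G])_g \to \DK(\sY)_g \xrightarrow{T_g} \DK(\sY)^{\infl}_1
\xrightarrow{B} \DM(\sY)^{\inv}.
\]
The three arrows are equivalences by Propositions~\ref{prop:Centralizer},
\ref{prop:Twist} and~\ref{prop:Image}.

Now let $G$ be arbitrary and $F = \C$. Embed $G$ in $G' = GL_n$, let $Z'$ be
the centralizer of $g$ in $G'$, and set $X' = G' \times^G X$. Since $D_g$ is
linearly reductive, ${\rm Lie}(Z')$ surjects onto every tangent space of
$(G'/G)^g$. This scheme is therefore a finite disjoint union of $Z'$-orbits.
They correspond to the conjugacy classes $g_1, \ldots, g_r$ of $G$ which lie
in the $G'$-class of $g$. We get
\begin{equation}\label{eqn:Induced}
[(X')^g/Z'] = \amalg_i [X^{g_i}/Z_{g_i}].
\end{equation}
The ideals $\fm_{g_i}$ are the maximal ideals of $R(G)$ over the ideal of
$g$ in $R(G')$. So the case of $G'$ gives an equivalence
\[
\prod_i \DK([X/G])_{g_i} \xrightarrow{\simeq}
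\prod_i \DM([X^{g_i}/Z_{g_i}])^{\inv},
\]
whose $i$-th component is $\vartheta_{g_i}$. By Lemma~\ref{lem:Natural}(1),
$\vartheta_{g_i}$ kills the factors of the source other than the $i$-th.
This proves (1).

We now prove (2). Let $f$ be a $G$-equivariant map. The functor $f_g^*$
commutes with the automorphisms $\sigma_d$, so it preserves their
eigencategories. Its adjoints then do the same. By Lemma~\ref{lem:Natural},
the equivalences of (1) identify $f^*$ on the formal fibers with $f_g^*$.
Lemma~\ref{lem:Adjoint} gives
$\vartheta_g \circ f_* \simeq f_{g*} \circ \vartheta_g$.

If $f$ is proper, so is $f_g$, and this is also the assertion for $f_!$. If
$f$ is an open immersion, then $f_!$ commutes with $\Gamma_g$ by the
projection formula. On the formal fibers, it is left adjoint to $f^*$, so it
corresponds to the left adjoint $f_{g!}$ of $f_g^*$. Every $f$ is an open
immersion followed by a proper map. Hence
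$\vartheta_g \circ f_! \simeq f_{g!} \circ \vartheta_g$ in general.

Finally, $f_!$ and $M \otimes (-)$ preserve torsion objects. They correspond
to $f_{g!}$ and $\vartheta_g(M) \otimes (-)$, which preserve all
eigencategories. Lemma~\ref{lem:Adjoint} now gives the assertions for $f^!$
and $\iHom(M,-)$.
\end{proof}

\subsection{Non-representable morphisms}\label{sec:Nonrep}
Let $f: \sX \to \sY$ be a morphism of stacks such that the induced maps on
stabilizers have finite kernels. As in \S~\ref{sec:Notn}, we write it as
$[X/G] \to [Y/H]$, where $G = G_1 \times H$ and both factors are standard.

\begin{thm}\label{thm:Nonrep}
Let $h$ be a semi-simple element of $H$. Up to conjugacy, there are only
finitely many semi-simple elements $g = (g_1, h)$ of $G$ with
$X^g \neq \emptyset$. Summing over these, we have
\[
\vartheta_h \circ f_* \simeq \bigoplus_g f_{g*} \circ \vartheta_g.
\]
\end{thm}
\begin{proof}
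We can take $h$ and $g$ to be diagonal. Only finitely many subgroups of $T$
occur as stabilizers of points of $X$. Each of them maps to $H$ with finite
kernel. This proves the finiteness.

Let $J = \fm_hR(G)$ and let $J'$ be the kernel of $R(G) \to KH_0(\sX)$.
Every object of $\DK(\sX)$ is $J'$-torsion. By Corollary~\ref{cor:Support},
the closed points of $V(J + J')$ are among the above $g$. Since $R(G)$ is of
finite type over $F$, the set $V(J + J')$ is finite. Therefore,
\begin{equation}\label{eqn:Split}
\DK(\sX)_J = \prod_g \DK(\sX)_g.
\end{equation}
By Theorem~\ref{thm:Main}, the functor $f^*: \DK(\sY)_h \to \DK(\sX)_J$ is
identified with the restriction of $(f_g^*)_g$ to the invariant objects. By
Lemma~\ref{lem:Adjoint}, it remains to show that $f_{g*}$ preserves
invariant objects.

An element $d \in D_h(\C)$ of finite order lifts to an element
$d' \in D_g(\C)$ of finite order, since $D_g \to D_h$ is a surjection of
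diagonalizable groups. If $\sigma_d$ acts on $N$ by a scalar $\zeta \neq 1$,
then $\sigma_{d'}$ acts on $f_g^*N$ by $\zeta$. So
$\Map(N, f_{g*}M) = \Map(f_g^*N, M) = 0$ for invariant $M$, as desired.
\end{proof}

\subsection{Detection of isomorphisms}\label{sec:Detect}
The closed points of ${\rm Spec}(R(G))$ do not detect arbitrary modules over
$R(G)$. This is why we have allowed larger coefficient fields.

\begin{prop}\label{prop:Conservative}
Let $G = GL_n$ and let $M$ be a $K$-motive on $[X/G]$ with coefficients in
$\C$. If $\vartheta_g(M \otimes_{\C} F) = 0$ for all $F$ and all
$g \in T(F)$, then $M = 0$.
\end{prop}
\begin{proof}
The complex representation ring is $R = \C[x_1, \ldots, x_n][x_n^{-1}]$.
Polynomial rings over $\C$ are free $E_{\infty}$-algebras. So the action of
$R$ on the unit lifts to an action of its derived category on $\DK([X/G])$.
The residue fields of $R$ generate this derived category \cite[\S~2]{Ne}.
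If $M \neq 0$, we thus have $M \otimes_R F \neq 0$ for some map from $R$ to
an algebraically closed field $F$. This map is the evaluation at a point
$g \in T(F)$, and
\[
M \otimes_R F \simeq (M \otimes_{\C} F) \otimes
\bigotimes_i {\rm cone}(x_i - x_i(g)).
\]
Hence $\Gamma_g(M \otimes_{\C} F) \neq 0$, and we conclude by
Theorem~\ref{thm:Main}(1).
\end{proof}

\section{Riemann-Roch and descent for quotient stacks}\label{sec:App}
In this last section, we prove the remaining theorems of the introduction.
The coefficients are again complex.

\subsection{Deligne-Mumford stacks}\label{sec:DM-stacks}

\begin{proof}[Proof of Theorem~\ref{thm:DM}]
Take $G = GL_n$. Applying \eqref{eqn:Split} to $\sX \to \pt$, we see that
$\DK(\sX)$ is the product of finitely many formal fibers. Since
$I_{\sX} = \amalg_g[X^g/Z_g]$, Theorem~\ref{thm:Main} gives the first
equivalence. On the locus where the tautological automorphism has order $m$,
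the pair $(D_g, g)$ is $(\Z/m, 1)$, and the evaluation map is the one
defined by this automorphism. So Definition~\ref{defn:AS} does not depend on
the presentation. The compatibility with $f^*$ and $f_*$ is given by
Lemma~\ref{lem:Natural} and Theorem~\ref{thm:Nonrep}.

The map $I_{\sX} \to \ov{I}_{\sX}$ is {\'e}tale locally of the form
$B(\Z/m) \times S \to S$. By descent, $\DM(B(\Z/m) \times S)$ is the
category of objects of $\DK(S)$ with an action of $\Z/m$. Pull-back
identifies $\DK(S)$ with the factor on which this action is trivial. The
second equivalence follows by descent.

A morphism $f$ induces a map $f^I$ of inertia stacks which commutes with the
tautological automorphisms. Hence $f^I_!$ preserves their eigencategories,
and so does its right adjoint. We define $f_!$ and $f^!$ on $\DK$ by
restricting these two functors to the invariant objects. For equivariant
maps, this agrees with the existing functors by Theorem~\ref{thm:Main}(2).
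The formation of inertia commutes with fiber products, and in characteristic
zero it preserves smooth and proper morphisms of Deligne-Mumford stacks. The
stated properties therefore follow from those of $\DM$ in
\S~\ref{sec:Borel}.
\end{proof}

For $\sX = B\mu_2$, we have $I_{\sX} = B\mu_2 \amalg B\mu_2$ and
$\ov{I}_{\sX} = B\mu_2 \amalg \pt$. This gives the count of three copies of
$\DK(\pt)$ against four which was mentioned in \S~\ref{sec:Intro}.

\subsection{The Riemann-Roch theorem}\label{sec:RR}

\begin{proof}[Proof of Theorem~\ref{thm:RR}]
By \eqref{eqn:Completion} and Theorem~\ref{thm:Main}(1), we have
\begin{equation}\label{eqn:RR}
\Map(M,N)^{\wedge}_g \xrightarrow{\simeq}
\Map(\vartheta_gM, \vartheta_gN)
\end{equation}
for all $K$-motives $M$ and $N$, compatibly with composition. Let
$a: [X/G] \to BG$ be the projection and take $M = \one$ and $N = a^!\one$.
The source of \eqref{eqn:RR} is $G([X/G])^{\wedge}_g$ by (K4). Its target is
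$\Map(\one, a_g^!\one)$ by Theorem~\ref{thm:Main}(2).

For a scheme $S$ and a fixed $i$, the groups $\CH_j(S,i)$ vanish for all but
finitely many $j$. So the direct sum over the Tate twists agrees with the
product on each term of the \v{C}ech nerve of $X^g \to [X^g/Z_g]$. Passing
to the limit, we find that $\pi_i\Map(\one, a_g^!\one)$ is the product of
the motivic Borel-Moore homology groups $H_{2j+i}([X^g/Z_g], \C(j))$. Up to
a shift of $j$, these are the groups $\CH^{Z_g}_j(X^g,i)$ of \cite{EG1} (see
\cite{KR}). The covariance holds because the equivalence of formal fibers
identifies the counits of the adjunctions $(f_*, f^!)$ and
$(f_{g*}, f_g^!)$.

If $f: V \to X$ is proper and $V$ is smooth, the convolution algebra is
$\End(f_*\one)$. Its underlying spectrum is $G([(V \times_X V)/G])$ by base
change, (K2) and (K4). The last assertion is the case $M = N = f_*\one$ of
\eqref{eqn:RR}, since $\vartheta_g(f_*\one) \simeq f_{g*}\one$.
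\end{proof}

\subsection{Descent}\label{sec:Descent}

\begin{proof}[Proof of Theorem~\ref{thm:Descent}]
By \eqref{eqn:Induced}, we can assume $G = GL_n$. Suppose that
$V^g \to X^g$ is not surjective. The complement of its image contains a
non-empty locally closed $Z_g$-invariant subscheme. The extension by zero of
the unit of this subscheme is a non-zero invariant motive which is killed by
$f_g^*$. So $f^*$ is not conservative, by Theorem~\ref{thm:Main}.

Suppose now that all these maps are surjective. The same is then true for
$g \in T(F)$, for any $F$. Indeed, the character group of $D_g$ embeds in
$F^{\times}$, so it has cyclic torsion and embeds in $\C^{\times}$ too. Thus
$D_g = D_{g'}$ for some $g' \in T(\C)$.

For a surjective map of schemes, both kinds of pull-back are conservative on
motives with coefficients in $F$. This follows from gluing and {\'e}tale
descent, since the map has sections over {\'e}tale covers of the strata of a
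suitable stratification. Restricting to an atlas, we see that $f_g^*$ and
$f_g^!$ are conservative. The functors $f^*$ and $f^!$ preserve colimits,
the latter by Lemma~\ref{lem:Generators}(2). So they commute with extension
of coefficients. Theorem~\ref{thm:Main}(2) and
Proposition~\ref{prop:Conservative} now show that $f^*$ and $f^!$ are
conservative.

Let $f_n: V_n \to X$ be the projections. If $f$ is proper, consider the map
$\colim_n f_{n*}f_n^!a^!\one \to a^!\one$. After applying $f^!$, the
augmented simplicial object splits by base change. The map is therefore an
isomorphism. Applying $\Map(\one, -)$, which preserves colimits, gives the
assertion for $G$-theory. If $f$ is smooth, the same argument with $f^*$
shows that $\colim_n f_{n\sharp}\one \to \one$ is an isomorphism. Applying
$\Map(-, \one)$ gives the assertion for $KH$.
\end{proof}

\end{document}
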